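\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[Incompressible surfaces, tropical curves and unknot recognition]{Incompressible surfaces, tropical curves \\ and unknot recognition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the triviality of a knot can be decided in time $2^t t^{O(1)}$ and polynomial space, given a triangulation of its exterior with $t$ tetrahedra. The same bound holds for deciding whether a boundary of bounded genus is incompressible, for recognising the 3-sphere and for prime decomposition. The previous bound for these problems was $3^t t^{O(1)}$. The method is to find normal surfaces by walking along tropical curves. We also show that incompressibility of an arbitrary orientable normal surface, encoded in binary, lies in NP and co-NP and can be decided in single exponential time.
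\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{Sec:Intro}

Haken \cite{Haken} showed that one can decide whether a surface in a 3-manifold is incompressible. Lackenby \cite[Theorem 1.1]{Lackenby:Hierarchies} has recently given a different algorithm, based on hierarchies, for orientable normal surfaces in irreducible manifolds. He does not bound its running time in terms of the size of the triangulation. This paper is about how quickly the problem can be solved. The principal case is that of the boundary, and here we prove the following. All our algorithms are deterministic, and irreducibility is never assumed.

\begin{theorem}\label{Thm:Main}
Let $\calT$ be a triangulation, with $t$ tetrahedra, of a compact orientable 3-manifold $M$. Let $g$ be the sum of the genera of the components of $\partial M$. One can decide whether $\partial M$ is incompressible in polynomial space and in time
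$$t^{O(1)} \sum_{j=0}^{3g} \binom{t}{j} 2^{t-j} \ \leq \ 2^t\, t^{3g+O(1)}.$$
The running time is also $O(c^t)$ for an absolute constant $c<3$, whatever the value of $g$.
\end{theorem}

The best earlier bound that we know is $3^t t^{O(1)}$. It comes from Casson's method, developed by Jaco and Rubinstein \cite{JR}, which solves linear programs for each of the $3^t$ ways of choosing a quadrilateral type in every tetrahedron. See \cite{Barchechat, Burton:Regina, BO:Unknot}. Theorem \ref{Thm:Main} lowers the base from $3$ to $2$ when $g$ is bounded, and to $2+o(1)$ when $g=o(t)$. For unrestricted $g$, our constant $c$ is only very slightly less than $3$. The case of a torus gives the following.

\begin{corollary}\label{Cor:Unknot}
Given a triangulation of the exterior of a knot in the 3-sphere, with $t$ tetrahedra, one can decide whether the knot is trivial in time $2^t t^{O(1)}$.
\end{corollary}

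Lackenby \cite{Lackenby:Talk} announced in 2021 a quasi-polynomial time algorithm for knots given by a diagram. As far as we know, a proof has not appeared. On diagrams it would be far faster than ours. It would not imply Corollary \ref{Cor:Unknot}, since the size of a smallest diagram can be exponential in $t$ (see for example \cite{LinSpreer}).

For closed manifolds, the previous bound was again $3^t t^{O(1)}$.

\begin{theorem}\label{Thm:Closed}
Given a triangulation of a closed connected orientable 3-manifold $M$, with $t$ tetrahedra, one can compute the prime decomposition of $M$ in time $2^t t^{O(1)}$ and polynomial space. In particular, one can decide within these bounds whether $M$ is irreducible and whether it is the 3-sphere.
\end{theorem}

These results come from a new bound in normal surface theory. We state the closed case here. The general case is Theorem \ref{Thm:List}.

\begin{theorem}\label{Thm:Vertices}
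A triangulation of a closed orientable 3-manifold with $t$ tetrahedra has $O(t^2 2^t)$ vertex normal surfaces in quadrilateral coordinates. They can be listed in time $2^t t^{O(1)}$.
\end{theorem}

The earlier bound on the number $\sigma$ of these surfaces was $O(3.303^t)$, due to Burton \cite{Burton:Bounds}. Burton and Ozlen \cite{BO:Tree} list them in time $4^t \sigma\, t^{O(1)}$.

Finally, we treat the problem of \cite[Theorem 1.1]{Lackenby:Hierarchies} in full. In the decision problem {\sc Incompressible surface}, we are given a triangulated compact orientable 3-manifold and the coordinate vector, in binary, of an orientable normal surface $S$. We are asked whether $S$ is incompressible, by which we mean that it has no compression disc. The surface may have boundary, and its genus may be exponential in the size of the input.

\begin{theorem}\label{Thm:Surface}
{\sc Incompressible surface} lies in NP and co-NP. It can be solved in time $2^{O(t)} + (t \log w)^{O(1)}$, where $t$ is the number of tetrahedra and $w$ is the weight of $S$.
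\end{theorem}

This is the more routine of our results. It is a reduction to the case of the boundary, which is in NP by Lackenby \cite{Lackenby:Certification, Lackenby:Hierarchies} and in co-NP by Ivanov \cite{Ivanov}.

Our bounds remain exponential. We have not found a polynomial or even a subexponential algorithm. Nor have we obtained base $2$ for boundaries of arbitrary genus, or in Theorem \ref{Thm:Surface}.

The idea behind Theorem \ref{Thm:Vertices} is as follows. The quadrilateral condition says that the least of three numbers is attained twice, and so it is a tropical equation with three terms. This point of view is known; see for example Tillmann \cite{Tillmann}. By a theorem of Bihan \cite{Bihan}, a system of $n$ such equations in $n$ unknowns has at most $2^n$ transverse solutions. We find them by a version of Jensen's tropical homotopy continuation \cite{Jensen}, with the reverse search of Avis and Fukuda \cite{AF}, and we prove that this takes $2^n$ steps up to a polynomial factor. The obstacle is that normal surfaces are usually far from being transverse solutions, and so might be destroyed by a perturbation. The main new step is to show, using the symplectic relations of Neumann and Zagier \cite{NZ}, that each vertex surface is a solution of a slightly modified system and survives the perturbation of that system.

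The paper is arranged as follows. Section \ref{Sec:Quad} sets up quadrilateral coordinates. Section \ref{Sec:Systems} introduces tropical systems and counts their solutions, and Section \ref{Sec:Solve} gives the algorithm that solves them. In Section \ref{Sec:List}, we apply it to list vertex surfaces. Theorems \ref{Thm:Main} and \ref{Thm:Closed} are proved in Section \ref{Sec:Boundary}, and Theorem \ref{Thm:Surface} in Section \ref{Sec:Surface}.

\section{Quadrilateral coordinates}\label{Sec:Quad}

A \emph{triangulation} $\calT$ is a collection of tetrahedra, numbered $1,\dots,t$, with some faces identified in pairs so that the result is a compact oriented 3-manifold $M$. We allow $M$ to be disconnected. In each tetrahedron, label the three pairs of opposite edges by $\Z/3$, so that the labels increase by one as we go round any face in the direction of the boundary orientation. A normal quadrilateral has \emph{type} $a$ if it is disjoint from the edges labelled $a$.

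For each $i$, let $W_i$ be a copy of $\R^3/\R(1,1,1)$, and let $q_{i,0}, q_{i,1}, q_{i,2}$ be the images of the standard basis vectors. Put $W = W_1 \oplus \dots \oplus W_t$, and write $z_i$ for the component in $W_i$ of a vector $z \in W$. Give $W$ the symplectic form $\omega$ for which the summands are orthogonal and $\omega(q_{i,a}, q_{i,a+1}) = 1$.

For an edge $e$ of $\calT$, define $n_e \in W$ as a sum with one term for each edge of a tetrahedron that is identified with $e$. The term is $q_{i,a}$ when that edge lies in tetrahedron $i$ and has label $a$. The following is the relation of Neumann and Zagier \cite{NZ}.

\begin{lemma}[Edge vectors are isotropic]\label{Lem:NZ}
If $e$ is an interior edge, then $\omega(n_e,n_{e'})=0$ for every edge $e'$.
\end{lemma}

\begin{proof}
An edge of a tetrahedron with label $a$ lies in two faces. The edges that follow it in these faces are the two with label $a+1$, and the edges that precede it are the two with label $a-1$. So $\omega(n_e,n_{e'})$ is the number of times that $e'$ follows $e$, minus the number of times that it precedes $e$, over all faces of all tetrahedra. Each triangle of $\calT$ containing $e$ is interior. It therefore occurs twice, with opposite orientations, and the two contributions cancel.
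\end{proof}

Let $R$ be the span of the vectors $n_e$ for the interior edges $e$. Let $K = R^\perp$, which is the solution space of Tollefson's Q-matching equations. By Lemma \ref{Lem:NZ}, $R \subset K$. So there is an integer $d \geq 0$ with
$$\dim R = t-d, \qquad \dim K = t+d.$$

A normal surface has a \emph{vector} in $W$, to which each quadrilateral of type $a$ in tetrahedron $i$ contributes $q_{i,a}$. We also use \emph{octagonal} surfaces. These are like normal surfaces, except that one tetrahedron contains parallel octagons in place of quadrilaterals. An octagon has the same normal arcs as two quadrilaterals of types $a+1$ and $a-1$, for some $a$, and so it contributes $-q_{i,a}$.

\begin{definition}
A vector $x \in K$ is \emph{admissible} if each $x_i$ is a non-negative multiple of some $q_{i,a}$. It is \emph{almost admissible} if this holds for all but one $i$, and the remaining $x_i$ is a negative multiple of some $q_{i,a}$. It is \emph{integral} if these multiples are integers. A non-zero vector of either kind is \emph{extreme} if every $z \in K$ with $z_i \in \R x_i$ for all $i$ is a multiple of $x$.
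\end{definition}

We need two standard facts \cite{Tollefson, Burton:Octagon}.
\begin{enumerate}
\item Forgetting the triangle coordinates maps the real solutions of the usual matching equations onto $K$.
\item Each integral admissible or almost admissible $x$ is the vector of a unique normal or octagonal surface $S(x)$ with no vertex-linking component. Its coordinates can be computed from $x$ in polynomial time.
\end{enumerate}
The reason for both is that $x$ prescribes the difference between the coordinates of adjacent triangles in each vertex link. The equations $\omega(n_e,x)=0$ say that these differences sum to zero around each interior vertex of the link, and the link is simply connected.

An \emph{extreme surface} is a surface $S(x)$ where $x$ is extreme and is the smallest integral vector on its ray. It is connected, since each of its components has a non-zero integral vector on the same ray. The normal extreme surfaces are exactly the vertex normal surfaces in quadrilateral coordinates.

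\begin{lemma}[The size of $d$]\label{Lem:d}
We have $d \leq \sum_F (v(F) + 3g(F) - 3)$, where $F$ runs over the components of $\partial M$, and $v(F)$ and $g(F)$ are the number of vertices and the genus of $F$. In particular, $d=0$ when $M$ is closed.
\end{lemma}

\begin{proof}
Let $\calT$ have $V$ vertices and $E$ edges. Take a real solution of the matching equations, with edge weights $w_e$ and with image $z \in K$. In tetrahedron $i$, the weights of the two edges labelled $a$ add up to a number independent of $a$, minus twice the coordinate of the quadrilateral of type $a$. Hence $\sum_e w_e n_e = -2z$. So $K$ lies in the span of all the $n_e$.

Each vertex link gives a relation among the $n_e$. These $V$ relations are independent. Indeed, a dependence would assign numbers to the vertices that sum to zero along every edge, and every vertex lies in a triangle. So $t + d \leq E-V$.

Let $\partial M$ have $b$ triangles and $V_\partial$ vertices. Then $\calT$ has $2t+b/2$ triangles, $b = 2V_\partial - 2\chi(\partial M)$ and $\chi(M) = \chi(\partial M)/2$. Therefore $E - V = t + V_\partial - \frac32 \chi(\partial M)$, which gives the bound.
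\end{proof}

Let $\phi(S)$ be $\chi(S)$ minus the number of octagons in $S$. This is a linear function of the full coordinate vector of $S$. The next lemma is well known \cite{JR, Burton:Octagon}.

\begin{lemma}[Positive surfaces can be taken to be extreme]\label{Lem:Positive}
Let $S$ be a connected normal or octagonal surface, other than a vertex link, with $\phi(S)>0$. Then some extreme surface $S'$ has $\phi(S')>0$. If $S$ is normal, then so is $S'$.
\end{lemma}

\begin{proof}
Let $x$ be the vector of $S$. The cone $\{z \in K : z_i \in \R_{\geq 0}\, x_i \text{ for all } i\}$ is generated by extreme vectors. So there are extreme surfaces $S_j$ with vectors in this cone, and positive integers $m$ and $m_j$, such that $\sum m_j S_j$ and $mS$ have the same quadrilaterals and octagons. Their difference is a linear combination of vertex links. The coefficients are non-negative, because $S$ omits some triangle type at each vertex. Vertex links have $\phi>0$. Hence $\sum m_j \phi(S_j) \geq m\,\phi(S) > 0$.
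\end{proof}

\section{Tropical systems}\label{Sec:Systems}

This section and the next involve no topology.

\begin{definition}
A \emph{system of size $n$} is an $n$-dimensional real affine space $\Lambda$ with $n$ \emph{triples} of affine functions $f_{i,a} \colon \Lambda \to \R$, where $1 \leq i \leq n$ and $a \in \Z/3$. We write $g_{i,a} = f_{i,a+1} - f_{i,a-1}$, so that $g_{i,0}+g_{i,1}+g_{i,2}=0$.

A point $y \in \Lambda$ is a \emph{solution} if the least value in each triple is attained at least twice at $y$. It has \emph{type} $p \in (\Z/3)^n$ if
\begin{equation}\label{Eq:Type}
f_{i,p_i}(y) \geq f_{i,p_i+1}(y) = f_{i,p_i-1}(y)
\end{equation}
for all $i$. A solution may have several types. A type $p$ is \emph{independent} if the linear parts of $g_{1,p_1},\dots,g_{n,p_n}$ are linearly independent. A solution is \emph{regular} if it has an independent type. It is \emph{simple} if, in addition, all the inequalities (\ref{Eq:Type}) are strict.
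\end{definition}

A regular solution need not be isolated. Nevertheless, we will prove the following.

\begin{theorem}[{\sc Solve tropical system}]\label{Thm:Solve}
A system of size $n$ has at most $2^n$ regular solutions. If it is given by rational data of total length $L$, they can be listed, possibly with repetition, in time $2^n L^{O(1)}$ and space $L^{O(1)}$.
\end{theorem}

We begin with a special case of Bihan's theorem \cite{Bihan}, for which there is a short direct proof.

\begin{lemma}[Few simple solutions]\label{Lem:Count}
A system of size $n$ has at most $2^n$ simple solutions.
\end{lemma}

\begin{proof}
A simple solution is determined by its type, so there are finitely many. For $r \in (\Z/3)^n$, let $C_r$ be the convex set on which $f_{i,r_i}$ is a least member of the $i$th triple for every $i$. Let $y$ be a simple solution of type $p$. Then $y \in C_r$ exactly when $r_i \neq p_i$ for all $i$. Near $y$, these $2^n$ sets are the closed orthants of the affine coordinates $g_{1,p_1},\dots,g_{n,p_n}$.

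Choose an affine function $h$ that takes distinct values at the simple solutions, and that is non-constant along each coordinate axis at each of them. On one of the orthants at $y$, the function $h$ has a local minimum at $y$. Let $C_{r(y)}$ be the corresponding set. By convexity, $y$ minimises $h$ on all of $C_{r(y)}$.

Let $u_0,u_1,u_2$ be the standard basis of $\R^3$, and let $U$ be the plane of vectors with coordinate sum zero. Put
$$v_y = \bigotimes_{i=1}^n (u_{p_i+1} - u_{p_i-1}) \in U^{\otimes n}.$$
The coefficient of $u_{r_1} \otimes \dots \otimes u_{r_n}$ in $v_y$ is non-zero exactly when $y \in C_r$. So the coefficient indexed by $r(y)$ is non-zero in $v_y$, and is zero in $v_{y'}$ whenever $h(y')<h(y)$. The vectors $v_y$ are therefore linearly independent, and $\dim U^{\otimes n} = 2^n$.
\end{proof}

\begin{definition}
A system is \emph{generic} if the following holds. Whenever a collection of the functions $g_{i,a}$, with at most two from each triple, has a common zero, their linear parts are independent.
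\end{definition}

Every solution of a generic system is simple, since $n+1$ linear parts cannot be independent. Genericity is inherited when we restrict some of the triples to a subspace defined by the vanishing of functions $g_{i,a}$ from the other triples.

\section{The algorithm to solve a tropical system}\label{Sec:Solve}

Until the last proof of this section, we fix a generic system of size $n \geq 1$. Let $\Gamma$ be the set of points at which the least value in each of the first $n-1$ triples is attained at least twice. An \emph{edge} of $\Gamma$ is a non-empty set defined by the conditions (\ref{Eq:Type}) for $i<n$, for some choice of $p_1,\dots,p_{n-1}$. A \emph{node} is a point of $\Gamma$ at which one of these triples has three equal values.

\begin{lemma}[The curve is balanced and small]\label{Lem:Curve}
Each edge is a segment, ray or line, whose endpoints are nodes. Exactly three edges leave each node, and they have direction vectors that sum to zero. There are at most $(n-1)2^{n-2}$ nodes.
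\end{lemma}

\begin{proof}
By genericity, $\Gamma$ is locally a line away from the nodes, and at a node just one triple has three equal values. Say that it is the $j$th. The equations of the other $n-2$ triples define a plane, which the $j$th triple maps isomorphically to $\R^3/\R(1,1,1)$. Near the node, $\Gamma$ corresponds to the three rays spanned by the standard basis vectors, and these vectors sum to zero.

The node is also a simple solution of the system formed by the other $n-2$ triples on the subspace $g_{j,0}=g_{j,1}=0$. By Lemma \ref{Lem:Count}, there are at most $2^{n-2}$ nodes for each $j$.
\end{proof}

Fix $a \in \Z/3$. Say that an edge is \emph{$a$-active} if $g_{n,a}$ is non-constant on it, and that it is an \emph{$a$-root} if $g_{n,a}$ has a zero on it. By genericity, a zero of $g_{n,a}$ on $\Gamma$ is not a node, and its edge is $a$-active. So the $a$-roots correspond bijectively to the solutions of the \emph{$a$-restriction}. This is the generic system of size $n-1$ formed by the first $n-1$ triples on the hyperplane $g_{n,a}=0$. (If $g_{n,a}$ is constant on $\Lambda$, there are no $a$-active edges and no $a$-roots.)

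\begin{lemma}[Active edges form a forest]\label{Lem:Forest}
Each $a$-active edge that is not an $a$-root can be assigned an adjacent $a$-active edge, its \emph{parent}, so that repeatedly passing to the parent always leads to an $a$-root.
\end{lemma}

\begin{proof}
On such an edge, $|g_{n,a}|$ attains its minimum at an endpoint, and this minimum is positive. The derivatives of $g_{n,a}$ along the three direction vectors at that node sum to zero. So $|g_{n,a}|$ initially decreases along one of the other two edges. Let the parent be the first such edge, in the lexicographic order of types. The minimum of $|g_{n,a}|$ is smaller on the parent, and there are only finitely many edges.
\end{proof}

\begin{lemma}[Solutions exist]\label{Lem:Exist}
A generic system for which some type is independent has a solution.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $p$ be an independent type. The $p_n$-restriction has an independent type, and hence a solution. So $\Gamma$ has a $p_n$-active edge. Let $\Gamma_0$ be the component of $\Gamma$ containing it.

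Suppose that $\Gamma_0$ contains no solution. Then a single function $f_{n,a}$ is the strict minimum of the last triple throughout $\Gamma_0$. So neither $g_{n,a+1}$ nor $g_{n,a-1}$ has a zero on $\Gamma_0$. By Lemma \ref{Lem:Forest}, both are constant on every edge of $\Gamma_0$. The same is then true of $g_{n,a}$. This contradicts the existence of a $p_n$-active edge.
\end{proof}

The algorithm to list the solutions of a generic system is as follows. If $n=0$, it outputs the single point of $\Lambda$. Otherwise it does the following, first for $a=0$ and then for $a=1$.
\begin{enumerate}
\item If $g_{n,a}$ is constant on $\Lambda$, do nothing. Otherwise, recursively list the solutions of the $a$-restriction.
\item As each of these is produced, traverse the tree of $a$-active edges that descend from the corresponding $a$-root.
\item On each edge visited, find the solutions of the whole system by testing the zeros of $g_{n,0}$, $g_{n,1}$ and $g_{n,2}$. Output them, with their types, unless $a=1$ and the edge is $0$-active.
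\end{enumerate}
The saving over the obvious three-way branching is that the $2$-restriction is never solved.

\begin{proposition}[The algorithm works]\label{Prop:Generic}
This algorithm outputs each solution exactly once. It performs $O(n^2 2^n)$ steps, each a polynomial-time computation in linear algebra, and it uses polynomial space.
\end{proposition}

\begin{proof}
A solution of type $p$ is simple. So it lies on a unique edge, and that edge is $p_n$-active. As $g_{n,2} = -g_{n,0}-g_{n,1}$, the edge is $0$-active or $1$-active. By Lemma \ref{Lem:Forest} and induction, it is visited, and the solution is output once.

Every edge visited is a root or has a node as an endpoint. By Lemmas \ref{Lem:Count} and \ref{Lem:Curve}, there are $O(n2^n)$ such edges. So the number $\tau(n)$ of steps satisfies $\tau(n) \leq 2\tau(n-1) + O(n2^n)$, which gives $\tau(n) = O(n^22^n)$. We record each edge and each subspace by the equations that define it. Hence every linear system that we solve is made from the original data, and the numbers involved have polynomial length.

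The parent of an edge can be computed from the edge alone. So can its children, which are among the at most four edges adjacent to it. A tree can therefore be traversed while storing only the current edge and the previous one, as in \cite{AF}. The recursion has depth $n$, so the total space is polynomial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Solve}]
Consider an arbitrary system, and replace $f_{i,a}$ by $f_{i,a} + \delta^{3i+a}$, where $a \in \{0,1,2\}$ and $\delta>0$ is small.

The new system is generic. To see this, take a collection of the $g_{i,a}$, with at most two from each triple, and a non-trivial linear relation among their linear parts. The same combination of the perturbed functions is a constant, and this constant is a polynomial in $\delta$. It is not the zero polynomial, because the perturbations of the chosen functions are linearly independent polynomials with no constant term. So the collection has no common zero when $\delta$ is small.

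We run the algorithm on the new system, treating $\delta$ as an indeterminate. Every quantity that it compares with zero is a polynomial in $\delta$ of degree $O(n)$, whose sign for small $\delta$ is that of its lowest non-zero coefficient. We obtain at most $2^n$ independent types. For each such type $p$, we solve the unperturbed equations $g_{i,p_i}=0$, and we output the resulting point if it satisfies (\ref{Eq:Type}).

It remains to show that every regular solution $y$ is output. Let $p$ be an independent type of $y$, and let $J$ be the set of indices whose triple has three equal values at $y$. The perturbed equations $g_{i,p_i}=0$ for $i \notin J$ define a subspace of dimension $|J|$. The perturbed triples indexed by $J$ form a generic system on this subspace, and the restriction of $p$ is an independent type for it. By Lemma \ref{Lem:Exist}, this system has a solution $y_\delta$.

Let $p'$ be the type that agrees with that of $y_\delta$ on $J$ and with $p$ elsewhere. Then $y_\delta$ is a common zero of the perturbed functions $g_{i,p'_i}$, so $p'$ is independent. The unperturbed functions $g_{i,p'_i}$ all vanish at $y$. Hence $y_\delta = y + O(\delta)$. For $i \notin J$, the inequality (\ref{Eq:Type}) is strict at $y$, and so its perturbed version holds at $y_\delta$ when $\delta$ is small. Thus $y_\delta$ is a solution of the whole perturbed system, of type $p'$, and $y$ is recovered from $p'$.
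\end{proof}

\section{Listing the vertex surfaces}\label{Sec:List}

We return to the triangulation $\calT$. For $p \in (\Z/3)^t$, let $W_p$ be the span of $q_{1,p_1},\dots,q_{t,p_t}$. It is a Lagrangian subspace of $W$. In a tetrahedron where an extreme vector vanishes, we are free to choose $p_i$. The next lemma says that these choices can be made so that $W_p$ is within one dimension of being transverse to $K$. Its proof adapts the standard argument that an isotropic subspace meets some coordinate Lagrangian trivially.

\begin{lemma}[Extreme vectors are nearly transverse]\label{Lem:Transverse}
For each extreme vector $x$, there is a $p$ such that $x \in W_p$ and $\dim(K \cap W_p) \leq d+1$.
\end{lemma}

\begin{proof}
Since $K \cap W_p = (R+W_p)^\perp$, we have $\dim(K \cap W_p) = d + \dim(R \cap W_p)$. Among all $p$ with $x \in W_p$, choose one that minimises $\dim(R \cap W_p)$.

Suppose that some $y \in R \cap W_p$ has $y_j \neq 0$ at an index $j$ where $x_j=0$. Let $p'$ differ from $p$ exactly at $j$, so that $x \in W_{p'}$. For any $y' \in R \cap W_{p'}$, Lemma \ref{Lem:NZ} gives
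$$0 = \omega(y,y') = \omega(y_j,y'_j).$$
As $y_j$ and $y'_j$ lie on different lines in $W_j$, this forces $y'_j=0$. So $R \cap W_{p'}$ is a subspace of $R \cap W_p$ that does not contain $y$. This contradicts the choice of $p$.

Hence every $y \in R \cap W_p$ has $y_i \in \R x_i$ for all $i$. Since $R \subset K$ and $x$ is extreme, $y$ is a multiple of $x$. So $\dim(R \cap W_p) \leq 1$.
\end{proof}

Let $f_{i,a}(z)$ be the $a$th coordinate of the representative of $z_i$ with coordinate sum zero. Then $z_i$ is a non-negative multiple of $q_{i,a}$ exactly when $f_{i,a}(z) \geq f_{i,a+1}(z) = f_{i,a-1}(z)$. Given an index $k$, a vector $u \in \{\pm q_{k,0}, \pm q_{k,1}, \pm q_{k,2}\}$ and a set $Z$ of indices other than $k$, put
$$\Lambda(k,u,Z) = \{ z \in K : z_k = u \text{ and } z_j = 0 \text{ for all } j \in Z \}.$$
The \emph{star} of an edge is the set of indices of the tetrahedra that contain it.

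\begin{proposition}[Extreme vectors are regular solutions]\label{Prop:Regular}
Each extreme vector $x$, after positive scaling, is a regular solution of the system formed on some $\Lambda(k,u,Z)$ by the triples indexed by a set $I$. Moreover:
\begin{enumerate}
\item $I$ is the complement of $Z \cup \{k\}$, with at most one index removed;
\item $d-1 \leq |Z| \leq d$;
\item $Z$ does not contain the stars of two interior edges $e$ and $e'$ that have disjoint stars and non-zero vectors $n_e$ and $n_{e'}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $k$ with $x_k \neq 0$, taking the exceptional index if $x$ is almost admissible. Scale $x$ so that $u = x_k$ has the required form. Let $p$ be given by Lemma \ref{Lem:Transverse}. On $K \cap W_p$, each equation $z_j=0$ is a single linear condition. Taken over all $j$ with $x_j=0$, these conditions cut $K \cap W_p$ down to $\R x$. So at most $d$ of them already do so. Let $Z$ be the corresponding set of indices, and put $\Lambda = \Lambda(k,u,Z)$ and $n = \dim \Lambda$.

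Then $\Lambda \cap W_p = \{x\}$. In other words, the $t-|Z|-1$ equations $g_{i,p_i}=0$ for $i \notin Z \cup \{k\}$ cut $\Lambda$ down to the point $x$. Choose $n$ of them that are independent on $\Lambda$, and let $I$ be their index set. Then $x$ is a regular solution of the resulting system. Also,
$$t-|Z|-1 \ \geq \ n \ \geq \ (t+d) - 2|Z| - 2 \ \geq \ t-|Z|-2.$$
This proves (1) and (2).

The projection from $K$ to the sum of the $W_j$ for $j \in Z \cup \{k\}$ has kernel of dimension $n$. So its cokernel has dimension
$$2|Z|+2-(t+d-n) \ \leq \ |Z|+1-d \ \leq \ 1.$$
If (3) failed, then $\omega(n_e,\cdot)$ and $\omega(n_{e'},\cdot)$ would be two independent functionals on this sum that vanish on the image.
\end{proof}

\begin{theorem}[{\sc List extreme surfaces}]\label{Thm:List}
Put $\Phi(t,d) = \sum_{j \leq d} \binom{t}{j}2^{t-j}$. There are $O(t^2\,\Phi(t,d))$ extreme surfaces. They can be listed, possibly with repetition, in polynomial space and in time $t^{O(1)}\Phi(t,d)$. The running time is also $O(c^t)$ for an absolute constant $c<3$.
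\end{theorem}

\begin{proof}
Run through all sets $Z$ of indices, and discard those that fail (2) or (3) of Proposition \ref{Prop:Regular}. For each remaining $Z$, there are $O(t^2)$ choices of $k$, $u$ and $I$. Each choice with $|I| = \dim \Lambda(k,u,Z)$ gives a system of size less than $t-|Z|$, to which we apply Theorem \ref{Thm:Solve}. We test each point obtained to see whether it is an extreme vector, and if it is, we output its surface. By Proposition \ref{Prop:Regular}, every extreme surface is found.

Let $N$ be the sum of $2^{t-|Z|}$ over the sets $Z$ that were not discarded. The number of points obtained is $O(t^2N)$, and the running time is $t^{O(1)}(2^t+N)$. Since $N \leq \Phi(t,d)$ and $2^t \leq \Phi(t,d)$, this proves everything except the last claim.

If $d \geq t/2$, then $|Z| \geq t/2-1$ and so $N \leq 2(2\sqrt{2})^t$. Suppose that $d<t/2$. As $\dim R > t/2$, more than $t/2$ interior edges have $n_e \neq 0$. The degrees of all the edges sum to $6t$, so more than $t/4$ of these edges have degree at most $24$. Each such edge shares a tetrahedron with at most $120$ other edges. We can therefore choose $m \geq t/484$ of them with pairwise disjoint stars. By (3), $Z$ contains at most one of these stars. The sum of $2^{s-|Y|}$ over the proper subsets $Y$ of a set of size $s$ is $3^s-1$. Hence $N \leq m\,3^t(1-3^{-24})^{m-1}$.
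\end{proof}

When $M$ is closed, $d=0$ by Lemma \ref{Lem:d}, and $\Phi(t,0)=2^t$. This proves Theorem \ref{Thm:Vertices}.

\section{The algorithm to decide whether the boundary is incompressible}\label{Sec:Boundary}

We use the crushing operation of Jaco and Rubinstein \cite{JR}, in the form stated by Burton \cite[Theorem 2]{Burton:Crush}.

\begin{theorem}[Crushing]\label{Thm:Crush}
Let $S$ be a normal sphere or disc in $\calT$ that is not a vertex link. Crushing $S$ gives, in polynomial time, a triangulation with fewer tetrahedra. Its underlying manifold is obtained from $M$ by a sequence of the following operations:
\begin{enumerate}
\item undoing a connected sum;
\item cutting along a properly embedded disc;
\item filling a boundary sphere with a ball;
\item deleting a component that is a ball, $S^3$, $\R P^3$, $L(3,1)$ or $S^2 \times S^1$.
\end{enumerate}
\end{theorem}

We also need to control $d$.

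\begin{lemma}[Few boundary vertices]\label{Lem:Book}
In polynomial time, and without changing $M$ or $t$, we can modify $\calT$ so that $d \leq 3g$, where $g$ is the sum of the genera of the components of $\partial M$.
\end{lemma}

\begin{proof}
Folding together two adjacent boundary triangles does not change $M$, provided that the vertices opposite their common edge are distinct and that they are not the only triangles in their boundary component. This is the book closing move \cite[Section 2.2]{Burton:Regina}.

Suppose that a boundary component has at least four vertices. Then it has at least four triangles, and they do not all have the same set of vertices. So two adjacent triangles have different sets of vertices, and we may fold them together. This reduces the number of boundary triangles. When no such component remains, Lemma \ref{Lem:d} gives $d \leq 3g$.
\end{proof}

Let $\beta(M)$ be the sum of $2g(F)-1$ over the components $F$ of $\partial M$ that are not spheres. The algorithm is as follows.
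\begin{enumerate}
\item Apply Lemma \ref{Lem:Book}.
\item Use Theorem \ref{Thm:List} to look for a normal extreme surface $S$ with $\chi(S)>0$. If there is none, declare that the boundary is incompressible.
\item If $S$ is a projective plane, replace it by $2S$, which is a sphere. Crush $S$.
\item If $\beta$ has decreased, declare that the boundary is compressible. Otherwise, return to Step (1) with the new triangulation.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
If the boundary is compressible, then it has a normal compression disc \cite{Haken}, and this is not a vertex link. By Lemma \ref{Lem:Positive}, Step (2) then finds a surface. So a declaration in Step (2) is correct for the current manifold. A surface found there is connected and is not a vertex link, so Theorem \ref{Thm:Crush} applies in Step (3).

Cutting along a compression disc for the boundary strictly decreases $\beta$. Every other operation in Theorem \ref{Thm:Crush}, including cutting along a disc with inessential boundary, preserves the boundary components of positive genus. It also preserves whether they are $\pi_1$-injective, since it changes the fundamental groups only by taking free factors. By the loop theorem, it therefore preserves compressibility of the boundary.

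So if $\beta$ has not decreased, then neither the answer nor $g$ has changed. If $\beta$ has decreased, then the boundary was compressible just before the first operation that decreased it, and hence was compressible at the start.

Step (3) reduces the number of tetrahedra, so it is performed at most $t$ times. Each use of Step (2) involves at most $t$ tetrahedra and has $d \leq 3g$. The bounds now follow from Theorem \ref{Thm:List}, after increasing $c$ slightly.
\end{proof}

Corollary \ref{Cor:Unknot} is the case $g=1$, since a knot is trivial exactly when the boundary of its exterior is compressible.

\begin{proof}[Proof of Theorem \ref{Thm:Closed}]
We use the prime decomposition algorithm of Jaco and Rubinstein \cite{JR}, as set out in \cite{Burton:Regina}. It incorporates the 3-sphere recognition theorem of Rubinstein and Thompson. Apart from polynomial-time steps, it makes $O(t)$ searches in closed orientable triangulations with at most $t$ tetrahedra. These are of two kinds:
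\begin{enumerate}
\item find a normal sphere that is not a vertex link, if there is one;
\item given that there is no such sphere, decide whether there is an octagonal sphere with exactly one octagon.
\end{enumerate}
By Lemma \ref{Lem:Positive}, search (1) amounts to finding a normal extreme surface with $\chi>0$, and doubling it if it is a projective plane.

In search (2), a sphere with one octagon has $\phi=1$. If there is such a sphere, then some extreme surface has $\phi>0$. Conversely, an extreme surface with $\phi>0$ is a normal sphere, a normal projective plane or a sphere with one octagon. The first two possibilities are excluded by the hypothesis in (2).

So both searches can be done by Theorem \ref{Thm:List}, with $d=0$.
\end{proof}

\section{The algorithm for an arbitrary normal surface}\label{Sec:Surface}

We prove Theorem \ref{Thm:Surface} by reducing it to the case of the boundary. The manifold obtained by cutting along $S$ may need exponentially many tetrahedra. However, all but a small part of it is an $I$-bundle, and the next lemma allows us to simplify this bundle. We write $\partial_h B$ for the horizontal boundary of an $I$-bundle $B$.

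\begin{lemma}[The base of a bundle does not matter]\label{Lem:Replace}
Let $X$ be a compact orientable 3-manifold and let $\Sigma$ be a compact subsurface of $\partial X$. Let $B \subset X$ be an $I$-bundle over a connected surface $F$ with $\chi(F)<0$. Suppose that $B \cap \Sigma = \partial_h B$, and that the frontier of $B$ is a single annulus $A$ of its vertical boundary. Let $X_1$ be the closure of $X-B$, and put $\Sigma_1 = \Sigma \cap X_1$. Then whether $\Sigma$ is incompressible in $X$ depends only on $(X_1,\Sigma_1,A)$.
\end{lemma}

\begin{proof}
Let $\gamma_0$ and $\gamma_1$ be the components of $\partial A$.

\medskip
\emph{Case 1.} $A$ is compressible in $X_1$.
\medskip

Then each $\gamma_j$ is null-homotopic in $X$. Each component of $\partial_h B$ has positive genus or contains a curve of $\partial \Sigma$, and so does not lie in a disc bounded by $\gamma_j$. Hence, if some $\gamma_j$ bounds no disc in $\Sigma_1$, then it is essential in $\Sigma$, and $\Sigma$ is compressible.

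Suppose that both curves bound discs in $\Sigma_1$. These discs form a sphere with $A$. So $X$ is the connected sum of $X_1$, with this sphere filled in, and an $I$-bundle over $F$, with one boundary curve capped off. The horizontal boundary of that bundle is incompressible. Hence $\Sigma$ is incompressible exactly when $\Sigma_1$ is.

\medskip
\emph{Case 2.} $A$ is incompressible in $X_1$.
\medskip

Then $A$ is $\pi_1$-injective in $X$. Call a disc in $X_1$ a \emph{bigon} if its boundary consists of a spanning arc of $A$ and an arc in $\Sigma_1$. We claim that $\Sigma$ is compressible exactly when $\Sigma_1$ is compressible or there is a bigon.

A compression disc for $\Sigma_1$ is one for $\Sigma$, since the $\gamma_j$ are essential. Given a bigon, attach two parallel copies of it to the vertical square over an essential arc of $F$ with both ends on the curve under $A$. The boundary of the resulting disc is cut by $\gamma_0 \cup \gamma_1$ into essential arcs, and so is essential in $\Sigma$.

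Conversely, take a compression disc $D$ for $\Sigma$ that meets $A$ minimally. Surgery along innermost curves and outermost arcs of $A$ shows that $D \cap A$ consists of spanning arcs. If there are none, then $D$ compresses $\Sigma_1$. Otherwise an outermost arc of $D$ cuts off a disc. This cannot lie in $B$, because a fibre of an $I$-bundle is not homotopic, relative to its endpoints, into the horizontal boundary. So it is a bigon.
\end{proof}

\begin{lemma}[From a subsurface to the whole boundary]\label{Lem:Whole}
Let $Y$ be a compact orientable 3-manifold with a triangulation of size $s$. Let $\Sigma \subset \partial Y$ be a simplicial subsurface with no disc components. In polynomial time, one can build a triangulation of size $O(s)$ of a compact orientable 3-manifold $N$ such that $\partial N$ is incompressible exactly when $\Sigma$ is.
\end{lemma}

\begin{proof}
Let $E$ be the closure of $\partial Y - \Sigma$. Join $Y$ to its mirror image by $E \times I$, forming $Y'$. Then $\partial Y'$ consists of two copies of $\Sigma$ and the annuli $A_j$ that make up $\partial E \times I$. To each $A_j$, attach a trefoil exterior $Q_j$ along a meridional annulus, and let $A'_j$ be the rest of $\partial Q_j$. This is $N$, and it can be triangulated with $O(s)$ tetrahedra. Its boundary consists of the two copies of $\Sigma$ and the annuli $A'_j$.

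As $\Sigma$ has no disc components, a compression disc for $\Sigma$ is one for $\partial N$.

Suppose that $\Sigma$ is incompressible. Since $Y'$ retracts onto each copy of $Y$, both copies of $\Sigma$ are $\pi_1$-injective in $Y'$. So the annuli $A_j$ are $\pi_1$-injective in $N$. Suppose that $D$ is a compression disc for $\partial N$. Choose it to minimise first the number of arcs, and then the number of closed curves, in which it meets the $A_j$. Then it meets the $A_j$ only in spanning arcs, and any arcs in which $\partial D$ meets the $A'_j$ are also spanning.

If $D$ meets some $A_j$, then a component of $D \cap Q_j$ is a disc whose boundary crosses $A_j$ and $A'_j$ alternately. This curve is essential in $\partial Q_j$, which is impossible. So $D$ lies in $Y'$ or in some $Q_j$. It then compresses a copy of $\Sigma$ or $\partial Q_j$, which is also impossible.
\end{proof}

We use the following result of Lackenby \cite[Theorem 9.3]{Lackenby:Certification}, \cite[Theorem 14.3]{Lackenby:Hierarchies}, which rests on the algorithm of Agol, Hass and Thurston \cite{AHT}. Haraway and Hoffman \cite[Proposition 2.5]{HH} use it to triangulate the cut manifold in time that also depends polynomially on $|\chi(S)|$. Lemma \ref{Lem:Replace} lets us avoid that dependence.

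\begin{theorem}[{\sc Cutting along a surface}]\label{Thm:Cut}
Let $S$ be a connected orientable normal surface of weight $w$, and let $X$ be $M$ cut along $S$. Let $\calB \subset X$ be the parallelity bundle, which is the $I$-bundle formed by the regions between parallel normal discs. In time $(t \log w)^{O(1)}$, one can compute a handle structure for the closure $X_0$ of $X-\calB$. One can also compute, for each component of $\calB$, the homeomorphism type of its base, whether it is twisted, and how its vertical boundary is attached to $X_0$.
\end{theorem}

The handle structure on $X_0$ has $O(t)$ handles, each of bounded complexity. This is because each tetrahedron contains a bounded number of regions that do not lie between parallel normal discs.

\begin{proof}[Proof of Theorem \ref{Thm:Surface}]
The surface $S$ is incompressible exactly when each of its components is. The weighted orbit-counting algorithm of \cite{AHT} finds the distinct normal vectors of the components, and their topological types, in polynomial time. There are $O(t)$ such vectors. So we may assume that $S$ is connected, and that it is not a sphere or disc.

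Apply Theorem \ref{Thm:Cut}, and let $\Sigma$ be the union of the two copies of $S$ in $\partial X$. We must decide whether $\Sigma$ is incompressible in $X$. Discard any component of $\calB$ that is a whole component of $X$, since its horizontal boundary is incompressible.

Let $F$ be the base of one of the remaining components. Divide $F$ along a simple closed curve into two pieces $F_1$ and $F_0$, where $F_1$ is planar and contains exactly those curves of $\partial F$ whose vertical annuli meet $X_0$. If $\chi(F_0)<0$, replace the bundle over $F_0$ by the product bundle over a one-holed torus. By Lemma \ref{Lem:Replace}, this does not change whether $\Sigma$ is incompressible. It creates no disc components of $\Sigma$.

Do this for every component of $\calB$. The bundles are attached to $X_0$ along $O(t)$ vertical rectangles and annuli in total. Each new base is a planar surface of the above kind, together with a disc, annulus, M\"obius band or one-holed torus. So the resulting manifold has a triangulation with $O(t)$ tetrahedra in which $\Sigma$ is simplicial, and we can construct it in polynomial time.

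Lemma \ref{Lem:Whole} now gives a triangulation, with $O(t)$ tetrahedra, of a manifold whose boundary is incompressible exactly when $S$ is. The time bound follows from Theorem \ref{Thm:Main}. Incompressibility of the boundary is in NP and co-NP, by \cite[Theorem 1.6]{Lackenby:Hierarchies} applied with the empty boundary pattern. Hence so is {\sc Incompressible surface}.
\end{proof}

\end{document}
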